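\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\tr}{tr}

\title{The method of moments and a non-central fourth moment theorem for Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a Hermite process, or a multiparameter Hermite random field, of order $q\geq2$. For $q=3$ and $q\geq5$, no finite-dimensional distribution of $Z$ is determined by its moments. We prove that the process as a whole is nevertheless determined by its mixed moments, among all real stochastic processes and for every $q$. The method of moments is therefore valid for non-central limit theorems of any order.

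We then show that finitely many orders of moments suffice inside the $q$th Wiener chaos. A sequence of processes in the second chaos converges to the Rosenblatt process if and only if its mixed moments of order at most four converge to those of the Rosenblatt process. For $q\geq3$ the same holds with eight in place of four when $q$ is even, and with twelve when $q$ is odd. These bounds do not grow with $q$, and they depend neither on the self-similarity parameter nor on the number of time parameters.
\end{abstract}

\section{Motivation and main results}

Fix integers $q\geq2$ and $d\geq1$, and a vector $\HH=(H_1,\ldots,H_d)\in(\frac12,1)^d$. Put $T=[0,1]^d$ and, for $u\in\R^d$,
\[
\alpha_i=\frac{2-2H_i}{q}\in\Big(0,\frac1q\Big),\qquad
g(u)=\prod_{i=1}^d\frac{(u_i)_+^{-(1+\alpha_i)/2}}{\sqrt{\beta(\frac{1-\alpha_i}{2},\alpha_i)}},\qquad
C(u)=\prod_{i=1}^d|u_i|^{-\alpha_i},
\]
where $\beta$ is the beta function. Given a two-sided Brownian sheet $B$, the Hermite random field of order $q$ and parameter $\HH$ is
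\begin{equation}\label{defZ}
Z_t=c_{q,\HH}\int_{(\R^d)^q}\Big(\int_{[0,t]}\prod_{l=1}^qg(s-x_l)\,ds\Big)dB(x_1)\cdots dB(x_q),\qquad t\in T,
\end{equation}
with $c_{q,\HH}^2=\frac1{q!}\prod_iH_i(2H_i-1)$. It is called the Hermite process when $d=1$, and the Rosenblatt process or sheet when $q=2$.

Hermite processes are the limits in the non-central limit theorems of Dobrushin and Major \cite{DM} and Taqqu \cite{Taqqu75,Taqqu79}. They also govern the quadratic functionals of Hermite-driven models, see \cite{TV,CTV} and \cite[Chapters 2 and 3]{Tran}, and the fluctuations of estimators built from these functionals \cite{NT}. Their mixed moments are explicit:
\begin{equation}\label{moments}
\E[Z_{t_1}\cdots Z_{t_p}]=c_{q,\HH}^p\sum_{(r_{ij})}\frac{q!^p}{\prod_{i<j}r_{ij}!}\int_{[0,t_1]\times\cdots\times[0,t_p]}\prod_{i<j}C(s_i-s_j)^{r_{ij}}\,ds_1\cdots ds_p.
\end{equation}
The sum runs over symmetric arrays of non-negative integers with zero diagonal and all row sums equal to $q$.

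In this paper we ask whether convergence to $Z$ can be read from these numbers. For a Gaussian limit the corresponding question is settled. The method of moments applies, and inside a Wiener chaos the theorems of Nualart and Peccati \cite{NuP} and of Peccati and Tudor \cite{PT} reduce it to the moments of order two and four. A version in Fisher information is given in \cite[Chapter 5]{Tran}. For non-Gaussian Hermite limits, the state of the art is as follows.

\begin{itemize}
\item If $q=2$, the finite-dimensional distributions of $Z$ are determined by the full sequence of their moments. Criteria with finitely many moments or cumulants are known for Gamma limits \cite{NP09} and for finite linear combinations of chi-squared variables \cite{NPoly12,APP}. The number of conditions in the latter results grows with the number of eigenvalues of the limit. The Rosenblatt distribution has infinitely many eigenvalues \cite{VT}, so it is not covered.
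\item If $q\geq3$, Taqqu \cite{Taqqu77} computed the limiting moments before the limit had been identified. Moments could not be used to identify it, since Gaussian polynomials of degree three or more are often indeterminate \cite{Berg,Slud}. The theorems of \cite{DM,Taqqu79} were proved through convergence of kernels instead. We know of no earlier moment criterion for these limits, whether finite or infinite.
\end{itemize}

We say that a real process $Y=(Y_t)_{t\in T}$ \emph{matches $Z$ up to order $K$} if its moments of order $K$ are finite and
\[
\E[Y_{t_1}\cdots Y_{t_p}]=\E[Z_{t_1}\cdots Z_{t_p}]\qquad\text{for all $p\leq K$ and }t_1,\ldots,t_p\in T.
\]
Our first result needs no structural assumption on $Y$.

\begin{Theorem}\label{thm1}
Let $q\geq2$, $d\geq1$ and $\HH\in(\frac12,1)^d$.
\begin{enumerate}
\item A real process which matches $Z$ up to every order has the same finite-dimensional distributions as $Z$.
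\item Let $Y^{(n)}$, $n\geq1$, be real processes on $T$ with finite moments of all orders. If all the mixed moments of $Y^{(n)}$ converge to those of $Z$, then $Y^{(n)}$ converges to $Z$ in the sense of finite-dimensional distributions.
\end{enumerate}
\end{Theorem}

The usual way to prove such a statement is to treat each finite-dimensional distribution separately. For $d=1$ these distributions have smooth densities \cite{LNNT,Mol}, but the next result shows that this route is closed.

\begin{Proposition}\label{prop-indet}
Let $q=3$ or $q\geq5$. For any distinct points $t_1,\ldots,t_p\in(0,1]^d$, the law of $(Z_{t_1},\ldots,Z_{t_p})$ is not determined by its moments.
\end{Proposition}

Our second theorem is a non-central counterpart of the fourth moment theorem. Set
\[
K_q=\begin{cases}4&\text{if }q=2,\\ 8&\text{if $q\geq4$ is even},\\ 12&\text{if $q$ is odd.}\end{cases}
\]

\begin{Theorem}\label{thm2}
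Let $q\geq2$, $d\geq1$ and $\HH\in(\frac12,1)^d$. Let $Y^{(n)}$, $n\geq1$, be processes on $T$ with values in the $q$th Wiener chaos of an isonormal Gaussian process. Then, as $n\to\infty$, the following assertions are equivalent:
\begin{enumerate}
\item[(a)] $Y^{(n)}$ converges to $Z$ in the sense of finite-dimensional distributions;
\item[(b)] for all $p\leq K_q$ and $t_1,\ldots,t_p\in T$, the moment $\E[Y^{(n)}_{t_1}\cdots Y^{(n)}_{t_p}]$ converges to the right-hand side of (\ref{moments}).
\end{enumerate}
\end{Theorem}

In particular, the fourth moment theorem holds for the Rosenblatt process. For Gaussian quadratic forms, condition (b) involves only traces of products of two, three and four matrices. Theorem \ref{thm2} assumes no stationarity and nothing about the shape of the kernels. By self-similarity, both theorems remain true with $\R_+^d$ in place of $T$.

Some structural hypothesis is necessary in Theorem \ref{thm2}. For every $K$ there is a process which matches $Z$ up to order $K$ and has a different law (see the Appendix). Moreover, for odd $q$ one cannot take $K_q<4$. Indeed, normalized sums of independent copies of $Z$ stay in the $q$th chaos, match $Z$ up to order three, and have a Gaussian limit. We do not know whether $K_q=4$ is enough for every $q$.

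Let us sketch the proofs. Formally, the density of $Z$ is the $q$th Wick power of a Gaussian noise with covariance $C$. We first show that suitable quadratic and cubic variations of $Z$ reproduce lower Wick powers, down to the noise itself if $q$ is odd and to its Wick square if $q$ is even. Conversely, $Z$ can be rebuilt from this lowest power by repeated multiplication. All these identities are $L^2$ limits of polynomials, so they pass to any process with the same moments. The lowest power is determined by its moments, and Theorem \ref{thm1} follows.

For Theorem \ref{thm2}, we note that the identities only involve polynomials of degree at most six, whatever the value of $q$. A degree count then forces the lowest power into the first or the second chaos. In the first case it is Gaussian. In the second case, the fourth moments show that its kernel is a positive operator, and the third moments put this operator in the equality case of the Cauchy--Schwarz inequality. This determines all the higher cumulants.

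Several ingredients come from earlier work. That the quadratic variation of a Hermite process reproduces a Rosenblatt variable was found in \cite{TV,CTV} and extended to random fields in \cite[Chapter 3]{Tran}. It was used in \cite{CKM} to prove singularity of laws. Extracting further fields from products at nearby points is the operator product expansion of Wilson \cite{Wilson}. In quantum field theory, Langerholc and Schroer \cite{LS} showed that a Wick polynomial of the free field generates the same algebra as the field or as its square. Lemma \ref{lem-limit} is a version of the description of limits of Wiener chaoses due to Herry, Malicet and Poly \cite{HMP}, see also \cite{Assaad}; we include a proof of the form we need.

Section 2 fixes the notation. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. The Appendix contains the proof of Proposition \ref{prop-indet}.

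\section{Preliminaries}

The letter $c$ denotes positive constants which may change from line to line, and $|\alpha|=\alpha_1+\cdots+\alpha_d$. The standard facts recalled below can be found in \cite{Janson,NPbook}.

\subsection{Multiple Wiener-It\^o integrals}

We write $I_m$ for the multiple integral of order $m$ with respect to an isonormal process over a real Hilbert space $\fH$. It satisfies $\E[I_m(u)^2]\leq m!\|u\|^2$, with equality for symmetric $u$. For symmetric kernels, the product formula reads
\begin{equation}\label{product}
I_a(u)I_b(v)=\sum_{j=0}^{a\wedge b}j!\binom aj\binom bj I_{a+b-2j}(u\otimes_jv),
\end{equation}
and $\|u\otimes_jv\|\leq\|u\|\|v\|$. By hypercontractivity, the $L^p$ norms with $2\leq p<\infty$ are equivalent on the sum of the chaoses of order at most $m$, with constants depending only on $m$ and $p$.

We identify a symmetric kernel of order two with a symmetric Hilbert--Schmidt operator. Then
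\begin{equation}\label{second}
\E[I_2(A)I_2(A')]=2\tr(AA'),\qquad \E[I_2(A)I_2(A')I_2(A'')]=8\tr(AA'A''),
\end{equation}
and the cumulant of order $p\geq2$ of $I_2(A)$ is $2^{p-1}(p-1)!\tr A^p$. Elements of the first and second chaoses have a finite exponential moment, so their laws are determined by their moments.

\subsection{Wick powers and Hermite random fields}

The function $g$ is normalized so that $\int_{\R^d}g(s-x)g(t-x)\,dx=C(s-t)$. For compactly supported finite signed measures $\mu,\nu$ on $(\R^d)^m$, put
\[
\cE(\mu,\nu)=\iint\prod_{l=1}^mC(s_l-t_l)\,\mu(ds)\,\nu(dt).
\]
We say that $\mu$ has \emph{finite energy} if $\cE(|\mu|,|\mu|)<\infty$. By Fubini's theorem, the kernel $u_\mu(x)=\int\prod_lg(t_l-x_l)\mu(dt)$ is then square integrable, and $\langle u_\mu,u_\nu\rangle=\cE(\mu,\nu)$. We set $I(\mu)=I_m(u_\mu)$, the integral being taken with respect to $B$. Thus
\begin{equation}\label{energy}
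\E[I(\mu)^2]\leq m!\,\cE(\mu,\mu).
\end{equation}
For $m=0$, a measure is a number and $I(\mu)=\mu$.

We identify $(\R^d)^m$ with $(\R^m)^d$, and call $\mu$ a \emph{product measure} if $\mu=\mu_1\otimes\cdots\otimes\mu_d$ with each $\mu_i$ a measure on $\R^m$. In this case $\cE(\mu,\mu)=\prod_i\cE_i(\mu_i,\mu_i)$, where $\cE_i$ is the one-parameter energy with exponent $\alpha_i$.

Let $1\leq m\leq q$, and let $f\in L^2(\R^d)$ have compact support. The \emph{$m$th Wick power} is $W_m(f)=I(\mu)$, where $\mu$ is the image of $f(t)\,dt$ under $t\mapsto(t,\ldots,t)$. Since $m\alpha_i<1$, the function $C^m$ is locally integrable, and
\[
\E[W_m(f)^2]=m!\iint f(s)f(t)C(s-t)^m\,ds\,dt\leq c\|f\|_{L^2}^2\qquad\text{for }f\in L^2(T).
\]
With this notation, $Z_t=c_{q,\HH}W_q(\ind_{[0,t]})$. We shall use three further formulas.

First, for bounded $f$ and $f'$, formula (\ref{product}) gives
\begin{equation}\label{WW}
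W_a(f)W_b(f')=\sum_{j=0}^{a\wedge b}j!\binom aj\binom bjI(\mu^{(j)}).
\end{equation}
Here $\mu^{(j)}$ is the image of $f(s)f'(t)C(s-t)^j\,ds\,dt$ under the map $(s,t)\mapsto(s,\ldots,s,t,\ldots,t)$, with $a-j$ copies of $s$ and $b-j$ copies of $t$. These measures have finite energy, by the bound on contractions applied to $|f|$ and $|f'|$.

Second, by the scaling of $g$ and $B$, for every $N>0$ we have, jointly in $m$ and $f$,
\begin{equation}\label{scaling}
W_m\big(f(\cdot/N)\big)\overset{\rm law}{=}N^{d-m|\alpha|/2}\,W_m(f).
\end{equation}

Third, write $W_2(f)=I_2(A^0_f)$. For $p\geq2$ and bounded functions $f_1,\ldots,f_p$ on $T$,
\begin{equation}\label{cyclic}
\tr(A^0_{f_1}\cdots A^0_{f_p})=\int_{T^p}\prod_{l=1}^pf_l(t_l)\;C(t_1-t_2)C(t_2-t_3)\cdots C(t_p-t_1)\,dt_1\cdots dt_p.
\end{equation}

\subsection{Graded Gaussian spaces}\label{sec-graded}

Let $X$ be an isonormal process over an orthogonal sum $\fK=\fK_1\oplus\cdots\oplus\fK_q$. If $k_i\in\fK_{w_i}$ for $1\leq i\leq l$, we give the Wick monomial
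\[
{:}X(k_1)\cdots X(k_l){:}\;=I_l(k_1\otimes\cdots\otimes k_l)
\]
the \emph{weight} $w_1+\cdots+w_l$. Let $\cG_w$ be the closed span of the monomials of weight $w$, and let $\pi_w$ be the orthogonal projection onto $\cG_w$. The spaces $\cG_w$ are mutually orthogonal, and $\cG_w$ lies in the sum of the chaoses of order at most $w$. In particular, $\cG_1=X(\fK_1)$ is a Gaussian space, and $\cG_2$ is the sum of $X(\fK_2)$ and of the second chaos over $\fK_1$.

The $S$-transform of $F\in L^2(\sigma(X))$ is
\[
SF(x)=\E\big[Fe^{X(x)-\|x\|^2/2}\big],\qquad x\in\fK.
\]
For each $x$ it is continuous and linear in $F$, and $SF$ vanishes identically only if $F=0$. The $S$-transform of the monomial above is $\prod_i\langle k_i,x\rangle$. For $F\in\cG_v$ and $G\in\cG_w$, we have
\begin{equation}\label{graded}
FG\in\bigoplus_{j\geq0}\cG_{v+w-2j}\qquad\text{and}\qquad S\big(\pi_{v+w}(FG)\big)=SF\cdot SG.
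\end{equation}
For monomials this follows from Wick's formula, because a non-zero pairing removes two factors of equal weight. It extends to general $F$ and $G$ by hypercontractivity.

\section{Proof of Theorem \ref{thm1}}

The proof has four steps.

\subsection{Evaluating the $L^2(\Omega)$-norm of sums of translates}

For a measure $\nu$ on $T^m$ and $k\in\mathbb{Z}^d$, let $\nu^k$ be the image of $\nu$ under $(t_1,\ldots,t_m)\mapsto(t_1+k,\ldots,t_m+k)$.

\begin{Lemma}\label{lem-sum}
Let $m\geq1$, and let $\nu=\nu_1\otimes\cdots\otimes\nu_d$ be a product measure on $T^m$ whose factors have finite energy. For every box $Q\subset\mathbb{Z}^d$ with at most $N$ points on each side,
\[
\E\Big[\Big(\sum_{k\in Q}I(\nu^k)\Big)^2\Big]\leq c\prod_{i=1}^dv_i(N),
\]
where $v_i(N)=N$ if $\nu_i$ has total mass zero, and $v_i(N)=N\sum_{h=1}^Nh^{-m\alpha_i}$ otherwise. The constant does not depend on $N$ or $Q$.
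\end{Lemma}

\begin{proof}
Write $Q=Q_1\times\cdots\times Q_d$. By (\ref{energy}), the left-hand side is at most
\[
m!\prod_{i=1}^d\ \sum_{k,k'\in Q_i}\cE_i(\nu_i^k,\nu_i^{k'}).
\]
Each term is at most $\cE_i(\nu_i,\nu_i)$ in absolute value, by the Cauchy--Schwarz inequality. If $h=k-k'$ satisfies $|h|\geq2$, then, uniformly in $x,y\in[0,1]^m$,
\[
\prod_{l=1}^m|h+x_l-y_l|^{-\alpha_i}=|h|^{-m\alpha_i}\big(1+O(1/|h|)\big).
\]
Hence $\cE_i(\nu_i^k,\nu_i^{k'})=|h|^{-m\alpha_i}\big(\nu_i([0,1]^m)^2+O(1/|h|)\big)$. When the mass is zero, this is summable in $h$. Summing over $k$ and $k'$ gives both bounds.
\end{proof}

\subsection{Reproducing the Wick powers}

Given a function $\theta$ supported in $T$, put $\theta_{N,k}(t)=\theta(Nt-k)$. For $\theta=\ind_T$ we write $\ind_{N,k}$. For a dyadic cube $D\subset T$, put $Q_N(D)=\{k\in\mathbb{Z}^d:k+T\subset ND\}$. In what follows, $N$ tends to infinity along the powers of two.

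\begin{Proposition}\label{prop-rep}
(i) Let $1\leq a,b\leq q$ and $0\leq r\leq a\wedge b$, and assume that $m=a+b-2r$ satisfies $1\leq m\leq q$. There exist bounded functions $\theta$ and $\theta'$, supported in $T$, such that for every dyadic cube $D\subset T$,
\begin{equation}\label{rep}
W_m(\ind_D)=\lim_{N\to\infty}N^{d-r|\alpha|}\sum_{k\in Q_N(D)}W_a(\theta_{N,k})W_b(\theta'_{N,k})\qquad\text{in }L^2(\Omega).
\end{equation}
If $r=0$, they satisfy $\int\theta\int\theta'=1$.

(ii) There exists $\kappa>0$ such that, for every dyadic cube $D\subset T$,
\begin{equation}\label{qv}
W_2(\ind_D)=\lim_{N\to\infty}\kappa N^{d-|\alpha|}\sum_{k\in Q_N(D)}\Big(W_2(\ind_{N,k})^2-\E\big[W_2(\ind_{N,k})^2\big]\Big)\qquad\text{in }L^2(\Omega).
\end{equation}
\end{Proposition}

Part (ii) is the quadratic variation theorem of \cite{TV} and \cite[Chapter 3]{Tran} for the Rosenblatt field. We reprove it along the way.

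\begin{proof}
(i) Fix $i\in\{1,\ldots,d\}$ and consider the functions
\[
y\longmapsto\int_0^{1/3}(y-x)^{-j\alpha_i}\,dx,\qquad 0\leq j\leq q.
\]
They are analytic on $(\frac13,\infty)$ and behave like $\frac13y^{-j\alpha_i}$ at infinity. They are therefore linearly independent on $[\frac23,1]$. Hence there is a bounded function $\theta'_i$, supported in $[\frac23,1]$, such that
\begin{equation}\label{masses}
\int_0^{1/3}\!\!\int\theta'_i(y)|x-y|^{-j\alpha_i}\,dy\,dx=\ind_{\{j=r\}},\qquad0\leq j\leq q.
\end{equation}
Put
\[
\theta=\ind_{[0,1/3]^d},\qquad\theta'=\Big(r!\binom ar\binom br\Big)^{-1}\theta'_1\otimes\cdots\otimes\theta'_d.
\]
If $r=0$, then (\ref{masses}) with $j=0$ gives $\int\theta\int\theta'=1$.

By (\ref{WW}), we can write $W_a(\theta_{1,k})W_b(\theta'_{1,k})=\sum_jI\big((\nu^{(j)})^k\big)$, where $\nu^{(j)}$ is a product measure on $T^{a+b-2j}$. By (\ref{masses}), all the factors of $\nu^{(j)}$ have mass zero if $j\neq r$, and all the factors of $\nu^{(r)}$ have mass one.

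Consider first an index $j\neq r$. If $a+b-2j=0$, the corresponding term vanishes. Otherwise, Lemma \ref{lem-sum} shows that its sum over $k\in Q_N(D)$ has second moment $O(N^d)$.

Now take $j=r$. Let $\lambda=\lambda_1\otimes\cdots\otimes\lambda_d$ be the image of Lebesgue measure on $T$ under the diagonal map into $T^m$. Then $I(\lambda^k)=W_m(\ind_{k+T})$, and each $\lambda_i$ has mass one. We have the telescoping identity
\[
\nu^{(r)}-\lambda=\sum_{i=1}^d\lambda_1\otimes\cdots\otimes\lambda_{i-1}\otimes(\nu_i^{(r)}-\lambda_i)\otimes\nu^{(r)}_{i+1}\otimes\cdots\otimes\nu^{(r)}_d.
\]
In the $i$th summand, the $i$th factor has mass zero. By Lemma \ref{lem-sum}, this summand contributes a second moment of order at most $N\prod_{i'\neq i}N^{2-m\alpha_{i'}}$.

Since $m\alpha_i<1$ for every $i$, all these bounds are $o(N^{2d-m|\alpha|})$. Therefore
\[
\Big\|\sum_{k\in Q_N(D)}W_a(\theta_{1,k})W_b(\theta'_{1,k})-W_m(\ind_{ND})\Big\|_{L^2(\Omega)}=o\big(N^{d-m|\alpha|/2}\big).
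\]
By (\ref{scaling}), the random variable on the left has the same law as
\[
N^{d-m|\alpha|/2}\Big(N^{d-r|\alpha|}\sum_{k\in Q_N(D)}W_a(\theta_{N,k})W_b(\theta'_{N,k})-W_m(\ind_D)\Big).
\]
This proves (\ref{rep}).

(ii) Apply (\ref{WW}) with $a=b=2$ and $f=f'=\ind_T$. The term $j=2$ is the expectation. The term $j=1$ is given by a product measure of positive mass, which we denote by $1/\kappa$. After multiplication by $\kappa$, it is compared with $\lambda$ exactly as above, with $m=2$. The term $j=0$ has order four. By Lemma \ref{lem-sum}, its sum has second moment at most $c\prod_i\big(N\sum_{h\leq N}h^{-4\alpha_i}\big)$. This is $o(N^{2d-2|\alpha|})$, because $0<2\alpha_i<1$. We conclude by scaling, as in (i).
\end{proof}

\subsection{Reduction lemma}

Let $\cP_p$ be the closure in $L^2(\Omega)$ of the polynomials of degree at most $p$ in the variables $Z_t$, $t\in T$. It lies in a finite sum of chaoses, so convergence in $\cP_p$ implies convergence in $L^4(\Omega)$. In particular, $\cP_i\cP_j\subset\cP_{i+j}$. Set
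\[
(m_0,p_0)=\begin{cases}(2,2)&\text{if $q$ is even},\\(1,3)&\text{if $q$ is odd},\end{cases}
\qquad\qquad\mathcal{M}=\{m_0,2m_0,\ldots,q\}.
\]

\begin{Lemma}\label{lem-deg}
For every $f\in L^2(T)$, we have $W_q(f)\in\cP_1$ and $W_m(f)\in\cP_{p_0}$ for all $m\in\mathcal{M}$.
\end{Lemma}

\begin{proof}
By linearity and continuity in $f$, it is enough to take $f=\ind_D$ with $D$ a dyadic cube. Then $W_q(f)$ is a multiple of a rectangular increment of $Z$, which proves the first claim. If $m\leq q$ is even, (\ref{rep}) with $(a,b,r)=(q,q,q-\frac m2)$ gives $W_m(f)\in\cP_2$. If $q$ and $m<q$ are both odd, then $q-m$ is even, and (\ref{rep}) with $(a,b,r)=(q-m,q,q-m)$ gives $W_m(f)\in\cP_3$.
\end{proof}

\begin{Lemma}\label{lem-U}
Assume that $Y$ matches $Z$ up to order $2p$. The map $P(Z)\mapsto P(Y)$, defined on polynomials of degree at most $p$, extends to a linear isometry $U$ from $\cP_p$ into the $L^2$ space of $Y$. It preserves expectations, and
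\[
U(FG)=UF\cdot UG\qquad\text{for }F\in\cP_i,\ G\in\cP_j,\ i+j\leq p.
\]
\end{Lemma}

\begin{proof}
Since $\E[P(Y)^2]=\E[P(Z)^2]$, the map is well defined and isometric. It preserves expectations because $U1=1$. Let $F_n\to F$ and $G_n\to G$ in $L^2$, where $F_n$ and $G_n$ are polynomials of degrees at most $i$ and $j$. Then $F_nG_n\to FG$ in $L^2$, so that $UF_n\cdot UG_n=U(F_nG_n)$ converges to $U(FG)$ in $L^2$. The same sequence converges to $UF\cdot UG$ in $L^1$.
\end{proof}

Suppose now that $Y$ matches $Z$ up to order $4p_0$, so that $U$ is defined on $\cP_{2p_0}$. Put
\[
\tW_m(f)=UW_m(f),\qquad m\in\mathcal{M},\ f\in L^2(T).
\]
These fields are linear and $L^2$-continuous in $f$, and $Y_t=c_{q,\HH}\tW_q(\ind_{[0,t]})$. For $m\in\mathcal{M}$ with $m<q$, apply $U$ to (\ref{rep}) with $(a,b,r)=(m,m_0,0)$. By Lemmas \ref{lem-deg} and \ref{lem-U}, we obtain
\begin{equation}\label{chain}
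\tW_{m+m_0}(\ind_D)=\lim_{N\to\infty}N^d\sum_{k\in Q_N(D)}\tW_m(\theta_{N,k})\tW_{m_0}(\theta'_{N,k})\qquad\text{in }L^2,
\end{equation}
where $\int\theta\int\theta'=1$.

\begin{Lemma}\label{lem-red}
Assume that $Y$ matches $Z$ up to order $4p_0$. If $\tW_{m_0}$ has the same finite-dimensional distributions as $W_{m_0}$, then $Y$ has the same finite-dimensional distributions as $Z$.
\end{Lemma}

\begin{proof}
We show by induction on $m\in\mathcal{M}$ that $(\tW_{m_0},\ldots,\tW_m)$ and $(W_{m_0},\ldots,W_m)$ have the same finite-dimensional distributions. For $m=m_0$ this is the hypothesis. By (\ref{rep}) and (\ref{chain}), the variables $\tW_{m+m_0}(\ind_D)$ and $W_{m+m_0}(\ind_D)$ are limits in probability of the same polynomials in the preceding fields. The equality of joint laws therefore extends to the next field, first for dyadic step functions and then, by continuity, for all $f\in L^2(T)$. The case $m=q$ gives the lemma.
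\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm1}}

Let $Y$ match $Z$ up to every order. Then $U$ is defined on every $\cP_p$, and Lemma \ref{lem-U} gives
\[
\E\big[\tW_{m_0}(f)^p\big]=\E\big[U\big(W_{m_0}(f)^p\big)\big]=\E\big[W_{m_0}(f)^p\big],\qquad p\geq1.
\]
Since $W_{m_0}(f)$ belongs to the first or the second chaos, its law is determined by its moments. Thus $\tW_{m_0}(f)$ and $W_{m_0}(f)$ have the same law for every $f$. By linearity in $f$, the two fields have the same finite-dimensional distributions. Lemma \ref{lem-red} now proves the first assertion.

For the second assertion, fix $t_1,\ldots,t_p\in T$ and a countable dense set $T_0\subset T$ containing these points. The laws of $(Y^{(n)}_t)_{t\in T_0}$ are tight in $\R^{T_0}$. By uniform integrability, any subsequential limit $(Y_t)_{t\in T_0}$ has the mixed moments of $Z$. In particular, $\E[(Y_t-Y_s)^{2j}]=\E[(Z_t-Z_s)^{2j}]$ for all $j$. So $Y$ extends to $T$ by continuity in every $L^{2j}$, and the extension matches $Z$ up to every order. By the first assertion, $(Y_{t_1},\ldots,Y_{t_p})$ has the law of $(Z_{t_1},\ldots,Z_{t_p})$. \qed

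\section{Proof of Theorem \ref{thm2}}

A sequence in a fixed chaos which converges in law is bounded in every $L^p$, see \cite[Lemma 2.4]{NPoly13}. Hence (a) implies (b). We prove the converse in four steps.

\subsection{Passing to the limit}

A limit of elements of the $q$th chaos need not belong to the $q$th chaos. It does belong to the space $\cG_q$ of Section \ref{sec-graded}, in the following sense.

\begin{Lemma}\label{lem-limit}
Let $Y^{(n)}_t=I_q(y^{(n)}_t)$, with $y_t^{(n)}\in\fH^{\odot q}$ and $\sup_n\|y^{(n)}_t\|<\infty$ for each $t\in T$. Let $\cU$ be a free ultrafilter on $\mathbb{N}$. There exist a graded Gaussian space and variables $Y_t\in\cG_q$ such that
\[
\lim_{\cU}\E\big[Y^{(n)}_{t_1}\cdots Y^{(n)}_{t_p}\big]=\E[Y_{t_1}\cdots Y_{t_p}]\qquad\text{for all $p\geq1$ and }t_1,\ldots,t_p\in T.
\]
\end{Lemma}

\begin{proof}
For $1\leq w\leq q$, let $\cA_w$ be the ultrapower of $\fH^{\odot w}$. This is the Hilbert space of bounded sequences $u=(u_n)$ in $\fH^{\odot w}$, modulo null vectors, with inner product $\lim_\cU w!\langle u_n,v_n\rangle$. The symmetrized tensor product defines bounded bilinear maps $\diamond:\cA_a\times\cA_b\to\cA_{a+b}$.

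Let $\fK_w$ be the orthogonal complement in $\cA_w$ of all the products $u\diamond v$ with $u\in\cA_a$, $v\in\cA_{w-a}$ and $0<a<w$. In particular, $\fK_1=\cA_1$. By induction on $w$, the monomials $k^1\diamond\cdots\diamond k^l$, with $k^i\in\fK_{w_i}$ and $\sum_iw_i=w$, span a dense subspace of $\cA_w$.

Let $k=(k_n)\in\fK_w$ and $0<r<w$. The norm of $k_n$, viewed as an operator from $\fH^{\otimes r}$ to $\fH^{\otimes(w-r)}$, is the supremum of $\langle k_n,u\otimes v\rangle$ over symmetric unit tensors $u$ and $v$. Choose nearly optimal $u_n$ and $v_n$ for each $n$. The definition of $\fK_w$ then shows that this norm tends to zero along $\cU$. Consequently, for every bounded sequence $(k'_n)$ of symmetric tensors of a fixed order at least $r$,
\begin{equation}\label{contr}
\lim_\cU\|k_n\otimes_rk'_n\|=0,\qquad0<r<w.
\end{equation}

Let $X$ be an isonormal process over $\fK=\fK_1\oplus\cdots\oplus\fK_q$. To a monomial $u=k^1\diamond\cdots\diamond k^l$ in $\cA_q$, we associate $Ju={:}X(k^1)\cdots X(k^l){:}\in\cG_q$. We claim that, for any such monomials $u^1,\ldots,u^p$,
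\begin{equation}\label{Jmom}
\lim_\cU\E\Big[\prod_{j=1}^pI_q(u^j_n)\Big]=\E\Big[\prod_{j=1}^pJu^j\Big].
\end{equation}

By the diagram formula, the expectation on the left is a sum over the perfect matchings of the $pq$ tensor indices which contain no pair inside a single monomial. Each matching contributes the corresponding full contraction of the factors. Suppose that two factors $k$ and $k'$ share exactly $r\geq1$ pairs. By repeated use of the Cauchy--Schwarz inequality, the contribution is at most $\|k_n\otimes_rk'_n\|$ times the product of the norms of the other factors. By (\ref{contr}), it tends to zero unless both $k$ and $k'$ have weight $r$.

Thus only the matchings which pair whole factors of equal weight survive. Two factors of weight $w$ can be paired in $w!$ ways, and together these contribute $\langle k,k'\rangle_{\cA_w}$. The resulting sum is Wick's formula for the right-hand side of (\ref{Jmom}), which proves the claim.

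The case $p=2$ shows that $J$ extends to a linear isometry from $\cA_q$ into $\cG_q$. By hypercontractivity, both sides of (\ref{Jmom}) are continuous multilinear forms on $\cA_q$. Hence (\ref{Jmom}) holds for all $u^1,\ldots,u^p\in\cA_q$. It remains to set $Y_t=J\big((y^{(n)}_t)_n\big)$.
\end{proof}

\subsection{The Rosenblatt case}

\begin{Proposition}\label{prop-ros}
Let $f\mapsto R(f)$ be a continuous linear map from $L^2(T)$ into $\cG_2$. If $R$ and $W_2$ have the same mixed moments up to order four, then they have the same finite-dimensional distributions.
\end{Proposition}

\begin{proof}
Write $R(f)=I_2(A_f)+X(b_f)$, where $A_f$ is a symmetric Hilbert--Schmidt operator on $\fK_1$ and $b_f\in\fK_2$. Since $L^2(T)$ is separable, we may assume that $\fK_1$ is separable.

\medskip
\noindent\emph{Step 1: positivity.} The squared $L^2$ distance between the two sides of (\ref{qv}), at a fixed $N$, is a function of the mixed moments of order at most four. So (\ref{qv}) also holds with $R$ in place of $W_2$.

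Since $\fK_1\perp\fK_2$, the variable $R(f)^2$ has no component in the first chaos of $X$. Projecting (\ref{qv}) onto that chaos gives $b_{\ind_D}=0$ for every dyadic cube $D$. Hence $b_f=0$ for all $f$.

By (\ref{product}), the component of $I_2(A)^2$ in the second chaos is $4I_2(A^2)$. Projecting (\ref{qv}) onto the second chaos therefore gives, in Hilbert--Schmidt norm,
\[
A_{\ind_D}=\lim_{N\to\infty}4\kappa N^{d-|\alpha|}\sum_{k\in Q_N(D)}A_{\ind_{N,k}}^2.
\]
Thus $A_{\ind_D}$ is positive semidefinite. By linearity and continuity, so is $A_f$ for every $f\geq0$.

\medskip
\noindent\emph{Step 2: factorization.} We use a concrete form of Naimark's dilation. Let $(e_i)$ be an orthonormal basis of $\fK_1$. By continuity, there are functions $a_{ij}\in L^2(T)$ such that $\langle A_fe_i,e_j\rangle=\int_Tfa_{ij}$. Testing against finitely supported rational vectors, we see from Step 1 that the matrix $(a_{ij}(t))$ is positive semidefinite for almost every $t$. The Cholesky algorithm provides measurable maps $v_i:T\to\ell^2$ with $\langle v_i(t),v_j(t)\rangle=a_{ij}(t)$.

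Set $Ve_i=v_i$. Since $\|Vx\|^2=\langle A_{\ind_T}x,x\rangle$, this defines a bounded operator $V:\fK_1\to L^2(T;\ell^2)$. For bounded $f$, we have
\[
A_f=V^*M_fV,
\]
where $M_f$ is multiplication by $f$. The operator $V^*V=A_{\ind_T}$ is Hilbert--Schmidt, hence so is $\Gamma=VV^*$. Consequently, $\Gamma$ has a square integrable kernel $\Gamma(s,t)$ with values in the Hilbert--Schmidt operators on $\ell^2$, and $\Gamma(t,s)=\Gamma(s,t)^*$.

For $p\geq2$ and bounded $f_1,\ldots,f_p$, cyclicity of the trace gives
\begin{align}\label{cyclic2}
\tr(A_{f_1}\cdots A_{f_p})&=\tr(M_{f_1}\Gamma\cdots M_{f_p}\Gamma)\notag\\
&=\int_{T^p}\prod_{l=1}^pf_l(t_l)\,\tr\big(\Gamma(t_1,t_2)\cdots\Gamma(t_p,t_1)\big)\,dt_1\cdots dt_p.
\end{align}
The integral converges absolutely, because the integrand is bounded by a constant times a cyclic product of the square integrable kernels $\|\Gamma(\cdot,\cdot)\|_{\rm HS}$.

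\medskip
\noindent\emph{Step 3: the equality case.} Put $G(s,t)=\Gamma(s,t)/C(s-t)$. By (\ref{second}) and the hypothesis, the expressions (\ref{cyclic}) and (\ref{cyclic2}) agree for $p=2$ and $p=3$. As the functions $f_l$ are arbitrary, we obtain, almost everywhere,
\[
\|G(s,t)\|_{\rm HS}=1\qquad\text{and}\qquad\big\langle G(s,t)G(t,u),\,G(s,u)\big\rangle_{\rm HS}=1.
\]
The first identity implies $\|G(s,t)G(t,u)\|_{\rm HS}\leq1$. The second one is then an equality in the Cauchy--Schwarz inequality, so that
\[
G(s,t)G(t,u)=G(s,u)\qquad\text{for almost every }(s,t,u).
\]
By iteration, for every $p\geq2$ and almost every $(t_1,\ldots,t_p)$,
\[
\tr\big(G(t_1,t_2)\cdots G(t_{p-1},t_p)G(t_p,t_1)\big)=\tr\big(G(t_1,t_p)G(t_1,t_p)^*\big)=1.
\]
Hence (\ref{cyclic}) and (\ref{cyclic2}) agree for every $p\geq2$. For bounded $f$, the variables $R(f)$ and $W_2(f)$ thus have the same cumulants, and so the same law. Linearity and continuity in $f$ complete the proof.
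\end{proof}

\subsection{The weight of the lowest Wick power}

\begin{Proposition}\label{prop-weight}
Let $Y_t\in\cG_q$ for all $t\in T$, and assume that $Y$ matches $Z$ up to order $4p_0$. Then $\tW_{m_0}(f)\in\cG_{m_0}$ for every $f\in L^2(T)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem-deg}, $\tW_{m_0}(f)$ is a limit of polynomials of degree at most $p_0$ in $Y$. By (\ref{graded}), it therefore has components only in weights at most $p_0q$, and only in even weights if $q$ is even. It is centered, and it does not vanish for every $f$.

Let $w\geq1$ be the largest weight such that $\pi_w\tW_{m_0}$ is not identically zero. It is enough to prove that $w=m_0$. Choose $x\in\fK$ such that the continuous linear form $f\mapsto S\big(\pi_w\tW_{m_0}(f)\big)(x)$ is non-zero. It is represented by a function $\tau\in L^2(T)$ with $\tau\neq0$.

We claim that, for $1\leq l\leq q/m_0$, the field $\tW_{lm_0}$ has no component of weight larger than $lw$, that $\tau^l\in L^2(T)$, and that
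\begin{equation}\label{top}
S\big(\pi_{lw}\tW_{lm_0}(f)\big)(x)=\int_Tf\,\tau^l,\qquad f\in L^2(T).
\end{equation}
This holds for $l=1$. Assume that it holds for some $l<q/m_0$. By (\ref{chain}) and (\ref{graded}), the field $\tW_{(l+1)m_0}$ has no component of weight larger than $(l+1)w$, and
\[
S\big(\pi_{(l+1)w}\tW_{(l+1)m_0}(\ind_D)\big)(x)=\lim_{N\to\infty}N^d\sum_{k\in Q_N(D)}\Big(\int\theta_{N,k}\,\tau^l\Big)\Big(\int\theta'_{N,k}\,\tau\Big).
\]
To compute this limit, consider the bilinear forms
\[
(u,v)\longmapsto N^d\sum_{k\in Q_N(D)}\Big(\int\theta_{N,k}\,u\Big)\Big(\int\theta'_{N,k}\,v\Big).
\]
By the Cauchy--Schwarz inequality, they are bounded on $L^2(T)\times L^2(T)$ uniformly in $N$. Since $\int\theta\int\theta'=1$, they converge to $\int_Duv$ for continuous $u$ and $v$, and hence for all $u,v\in L^2(T)$. The limit above is therefore $\int_D\tau^{l+1}$.

The form $f\mapsto S\big(\pi_{(l+1)w}\tW_{(l+1)m_0}(f)\big)(x)$ is represented by a function in $L^2(T)$. This function has the same integral as $\tau^{l+1}$ over every dyadic cube, so it equals $\tau^{l+1}$. The claim follows by induction.

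Take $l=q/m_0$ in (\ref{top}). Since $\tau^l\neq0$, the field $\tW_q$ has a non-zero component of weight $qw/m_0$. On the other hand, $\tW_q(f)$ lies in the closed linear span of the $Y_t$, which is contained in $\cG_q$. Hence $w=m_0$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm2}}

Assume (b), and fix a free ultrafilter $\cU$. The second moments of $Y^{(n)}_t$ are bounded, so Lemma \ref{lem-limit} applies. It provides a process $Y$ with values in $\cG_q$ whose mixed moments are the limits along $\cU$ of those of $Y^{(n)}$. By (b), $Y$ matches $Z$ up to order $K_q$. We check that $Y$ has the finite-dimensional distributions of $Z$.

\begin{itemize}
\item \emph{Case $q=2$.} Here $U$ is defined on $\cP_2$, and $W_2(f)\in\cP_1$. The field $R(f)=UW_2(f)$ takes values in $\cG_2$. By Lemma \ref{lem-U}, it has the mixed moments of $W_2$ up to order four. Proposition \ref{prop-ros} gives the claim.

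\item \emph{Case $q\geq4$ even.} Here $K_q=8=4p_0$. By Proposition \ref{prop-weight}, $\tW_2$ takes values in $\cG_2$. Products of two variables $W_2(f)$ belong to $\cP_4$, so by Lemma \ref{lem-U} the field $\tW_2$ has the mixed moments of $W_2$ up to order four. Proposition \ref{prop-ros} and Lemma \ref{lem-red} give the claim.

\item \emph{Case $q$ odd.} Here $K_q=12=4p_0$. By Proposition \ref{prop-weight}, $\tW_1$ takes values in $\cG_1$, so it is a centered Gaussian field. It has the covariance of $W_1$, because $U$ is an isometry. Lemma \ref{lem-red} gives the claim.
\end{itemize}

It follows that every mixed moment of $Y^{(n)}$, of any order, converges along $\cU$ to the corresponding moment of $Z$. Since $\cU$ is arbitrary, the convergence holds in the usual sense. Theorem \ref{thm1} now yields (a). \qed

\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop-indet}}

We may assume that $t_p$ is maximal among $t_1,\ldots,t_p$ for the coordinatewise order. There is then a cube contained in $[0,t_p]$ and disjoint from $[0,t_j]$ for all $j<p$. Let $\varphi=\varphi_1\otimes\cdots\otimes\varphi_d$ be smooth, non-negative, non-zero and supported in this cube.

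Let $h_i$ be the convolution of $\varphi_i'$ with $u\mapsto u_+^{-(1-\alpha_i)/2}$. It is bounded, vanishes near $-\infty$, and is $O(x^{-(3-\alpha_i)/2})$ at $+\infty$. So $h_i\in L^2(\R)$. By the beta integral, a suitable multiple $h$ of $h_1\otimes\cdots\otimes h_d$ satisfies $g*h=\varphi$.

Put $\xi=I_1(h)/\|h\|$, and let $\mathcal{F}$ be the $\sigma$-field generated by the variables $I_1(h')$ with $h'\perp h$. The standard normal variable $\xi$ is independent of $\mathcal{F}$. Each $Z_t$ is a polynomial in $\xi$ of degree at most $q$, with $\mathcal{F}$-measurable coefficients. Contracting its kernel with $h$ gives
\[
\partial_\xi Z_t=q\,c_{q,\HH}\,\|h\|^{-1}\,W_{q-1}\big(\varphi\ind_{[0,t]}\big).
\]
Hence $Z'=(Z_{t_1},\ldots,Z_{t_{p-1}})$ is $\mathcal{F}$-measurable. Iterating, we find that $Z_{t_p}=P(\xi)$, where $P$ has degree $q$ and deterministic leading coefficient $c_{q,\HH}\|h\|^{-q}\int\varphi^q>0$.

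Choose $M$ such that the event $\Omega_M\in\mathcal{F}$ on which the other coefficients of $P$ are bounded by $M$ has positive probability. On $\Omega_M$, the equation $P(y)=x$ has a real solution for all $x>M$, and for all $x\in\R$ if $q$ is odd. Every solution satisfies $|y|\leq c(1+|x|)^{1/q}$ and $|P'(y)|\leq c(1+|x|)$. For these values of $x$, the conditional density of $Z_{t_p}$ given $\mathcal{F}$ is therefore at least $c_1\exp(-c_2|x|^{2/q})$ on $\Omega_M$, with $c_1,c_2>0$.

We now use two classical functions with vanishing moments. If $q\geq5$, take $\gamma\in(\frac2q,\frac12)$ and
\[
\psi(x)=\ind_{\{x>M\}}\operatorname{Im}\exp\big(-e^{i\pi\gamma}(x-M)^\gamma\big).
\]
If $q=3$, take $\gamma\in(\frac23,1)$ and
\[
\psi(x)=\operatorname{Re}\exp\big(-e^{i\pi\gamma/2}|x|^\gamma\big).
\]
For $\operatorname{Re}z>0$, the integral $\int_0^\infty x^je^{-zx^\gamma}dx$ is a positive multiple of $z^{-(j+1)/\gamma}$. It follows that, in both cases, $\int x^j\psi(x)\,dx=0$ for all $j\geq0$.

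Since $\gamma>2/q$, the measure
\[
\mathbb{P}\big(Z'\in dz,\ Z_{t_p}\in dx\big)+\varepsilon\,\mathbb{P}\big(\{Z'\in dz\}\cap\Omega_M\big)\,\psi(x)\,dx
\]
is non-negative for small $\varepsilon>0$. It is a probability measure which differs from the law of $(Z_{t_1},\ldots,Z_{t_p})$ and has the same moments. \qed

\subsection*{The chaos assumption in Theorem \ref{thm2} cannot be dropped}

Fix $K\geq1$ and keep the above decomposition, which is valid for every $q\geq2$. Add to the standard normal density a small multiple of the derivative of order $q(K+1)$ of a smooth bump function. This gives a law whose moments agree with the normal ones below order $q(K+1)$ and differ from them at that order.

Let $\xi'$ have this law and be independent of $\mathcal{F}$. Define $Y_t$ by substituting $\xi'$ for $\xi$ in the polynomial expression of $Z_t$. Then $Y$ matches $Z$ up to order $K$, while $\E[Y_{t_p}^{K+1}]\neq\E[Z_{t_p}^{K+1}]$.

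\end{document}
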